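\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\T}{\widehat{\mathcal T}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\ii}{{\mathbf i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{exmp}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Covers of bordered moduli spaces and convex polytopes]
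{Covers of moduli spaces of bordered Riemann surfaces and convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Devadoss, Heath and Vipismakul determined which compactified moduli spaces of marked bordered Riemann surfaces are convex polytopes. We extend their classification to the covers defined by all finite-index subgroups of the mapping class group. Polytopes occur exactly for spheres with at most three holes and punctures, with any number of boundary marked points, and we find every subgroup that gives one. For all other surfaces, each cover has nonzero second rational cohomology. The new polytopes are given by explicit inequalities, and we decide when their deck groups can be realized by affine maps.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Overview}

Contracting arcs and loops compactifies the moduli space of marked bordered Riemann surfaces to an orbifold with corners \cite{liu}. Devadoss, Heath and Vipismakul \cite{dhv} found the cases in which this stratified space is a convex polytope. Disks give associahedra, once-punctured disks give cyclohedra, annuli marked on one side give halohedra, and there are four further associahedra. Every other surface has a loop whose contraction is an interior stratum of codimension two, which cannot be a face. This obstruction says little about the shape of the space or about its corners. Moreover, moduli spaces with level structure are branched along these interior strata. We therefore treat them as branch loci, and ask for which finite-index subgroups of the mapping class group the corresponding space with corners is a convex polytope.

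We answer this for all surfaces and all subgroups. The surface must be a sphere with at most three holes and punctures, but its boundary may be marked arbitrarily. Its mapping class group is then free abelian on Dehn twists $T_1,\dots,T_r$, with $r\le 3$. The subgroup must be $\la T_1^{k_1},\dots,T_r^{k_r}\ra$ with all $k_i\ge3$, except that $k_1=2$ is allowed for a twice-punctured disk. These conditions are also sufficient. The list of \cite{dhv} is the case $r=0$, and the regular dodecahedron is among the new examples. The interior strata reappear as fixed sets of the deck group, and this group can be made to act affinely on the polytope if and only if $r\le1$. We also determine which of the moduli spaces themselves are homeomorphic to polytopes, with no condition on strata.

Several lines of work lie close to this one. Penner \cite{pen} classified the surfaces whose arc complex modulo the pure mapping class group is a sphere. Pairs of pants are among them, and our way of adding marked points is a convex counterpart of his suspension argument. Greenberg and Kaufman \cite{gk} studied finite quotients of affine cluster complexes, which include the arc complexes of annuli. Those works concern topology and enumeration, whereas Gu\'eritaud and Panda \cite{gp} give polyhedral realizations for surfaces whose arc complex is already finite. In convex geometry, the first polytope with a combinatorial symmetry that is affine in no realization was found by Bokowski, Ewald and Kleinschmidt \cite{bek}. Later families are due to Paffenholz \cite{paf}, who also starts from products of polygons, and to Holleben and Yang \cite{hy}.

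Section~\ref{s:defns} sets up the spaces and their faces, and Section~\ref{s:arcs} describes the relevant arcs, with examples. The classification is stated in Section~\ref{s:convex}, where its negative half is proved and its positive half is reduced to finding linear inequalities. These are found in Section~\ref{s:pants} when no circle has more than one marked point. Section~\ref{s:sym} adds the remaining marked points and settles the question of symmetry.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definitions}\label{s:defns}
\subsection{}

Let $S$ be a compact connected oriented surface of genus $g$ with boundary circles $B_1,\dots,B_h$. It carries $n$ labeled interior points, called \emph{punctures}, and $m_i$ labeled \emph{marked points} on $B_i$, in a fixed cyclic order. We call $B_i$ \emph{marked} if $m_i>0$. Put $\mathbf m=\la m_1,\dots,m_h\ra$ and $m=\sum m_i$. We always assume stability, $4g+2h+2n+m>4$, and we write
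\[
d=6g+3h-6+2n+m .
\]

Curves avoid the punctures and marked points and are taken up to isotopy. An \emph{arc} is a simple path with ends on the boundary which does not cut off an unpunctured disk with at most one marked point. A \emph{loop} is a simple closed curve which does not bound a disk with at most one puncture. As in \cite{dhv}, the loop $\lambda_i$ parallel to an unmarked circle $B_i$ is a \emph{$1$-loop}, and all other loops are \emph{$2$-loops}. Curves are \emph{compatible} if they can be drawn disjointly; this can be checked pair by pair. The compatible collections of arcs and $1$-loops form a simplicial complex $\Delta$.

\subsection{}

Let $\Mod$ be the group of isotopy classes of orientation-preserving homeomorphisms which fix each puncture and marked point and preserve each circle. It acts on the augmented Teichm\"uller space $\T$, whose points are complex structures on $S$ with a compatible collection of arcs and loops contracted. For $\Gamma\le\Mod$ of finite index, put
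\[
\M(\Gamma)=\T/\Gamma .
\]
Then $\M=\M(\Mod)$ is the moduli space $\M_{(g,h)(n,\mathbf m)}$, of dimension $d$, and $\M(\Gamma)$ is a finite branched cover of it. We use three standard facts. See \cite[Sections 3 and 4]{liu}, together with \cite{ab,hk} applied to the complex double.
\begin{enumerate}
\item[(F1)] Fix a maximal compatible collection of arcs and loops. The points of $\T$ where no other curve is contracted form an open set. Its Fenchel--Nielsen coordinates are a length in $[0,\infty)$ for each curve of the collection and an angle in $\R$ for each $2$-loop. The angle is forgotten when the length vanishes, and the Dehn twist changes it by $2\pi$.
\item[(F2)] The space $\M(\Gamma)$ is compact and Hausdorff. Near the image of a point of $\T$, it is the quotient of a neighborhood of that point by its stabilizer in $\Gamma$.
\item[(F3)] The space $\M$ is an orbifold with corners, whose charts lie in the real loci of the deformation spaces of the doubles. In a chart, the node of a contracted $2$-loop has a complex smoothing parameter, unique up to a nowhere vanishing factor.
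\end{enumerate}

\begin{defn}
For a simplex $\sigma$ of $\Delta$, possibly empty, the \emph{face} $F_\sigma\subset\M(\Gamma)$ is the image of the set where all curves of $\sigma$ are contracted. The \emph{open face} $F^\circ_\sigma$ is the image of the subset where no further arc or $1$-loop is contracted. We call $\M(\Gamma)$ \emph{polytopal} if some homeomorphism onto a convex polytope matches its faces with the nonempty faces of the polytope.
\end{defn}

Faces correspond to $\Gamma$-orbits of simplices. When there are no $2$-loops, the open faces of $\M$ are the strata considered in \cite{dhv}.

\subsection{}

Call $S$ \emph{small} if $g=0$ and $n+h\le3$. Every loop on a small surface is parallel to a boundary circle, so its $2$-loops $c_1,\dots,c_r$ are easily listed. If $n+h=3$, there is one around each marked circle, and we number these circles $B_1,\dots,B_r$. An annulus with both circles marked has $r=1$. In the remaining cases $r=0$. The group $\Mod$ is free abelian on the Dehn twists $T_i$ about the $c_i$.

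\begin{defn}
For a small surface and positive integers $\kk=(k_1,\dots,k_r)$, put
\[
\Gamma_\kk=\la T_1^{k_1},\dots,T_r^{k_r}\ra,\qquad \M_\kk=\M(\Gamma_\kk),\qquad G=\Mod/\Gamma_\kk .
\]
We call $\kk$ \emph{admissible} if all $k_i\ge3$, or if $S$ is a twice-punctured disk and $\kk=(2)$. When $r=0$ the empty tuple is admissible.
\end{defn}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Arcs on small surfaces}\label{s:arcs}
\subsection{}

In this section $S$ is small with $r\ge1$. Call it \emph{reduced} if all $m_i\le1$. A marked circle minus its marked point is then an oriented interval, so the ends of disjoint arcs on it are linearly ordered.

Consider first a reduced pair of pants, with its circles indexed modulo $3$. Remove a collar of each circle, and in what remains draw three disjoint \emph{seams}, one for each pair of circles. Unroll the collar of a marked circle $B_i$ into a strip. Identify its inner side with $\R$, directed like $B_i$, so that the deck translation adds $2$, the seam to $B_{i+1}$ starts at the even integers, and the seam to $B_{i-1}$ starts at the odd integers. We say that an integer \emph{leads to} the corresponding circle. The lifts of the marked point cut the outer side into segments; fix one of them, $J$. A path across the collar has a unique lift starting on $J$, and the endpoint of this lift in $\R$ is the \emph{height} of the path.

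An unmarked pair of pants has just six arcs. Keeping track of the winding in the collars, we obtain two kinds of arcs on $S$.
\begin{itemize}
\item The \emph{bridge} $a_{ij}(s,t)=a_{ji}(t,s)$ follows the seam from $B_i$ to $B_j$, with ends of heights $s$ and $t$. Here $s$ leads to $B_j$ and $t$ leads to $B_i$.
\item The \emph{lasso} $b_i(s)$, for $s\in\Z$, has both ends on $B_i$, of heights $s\pm\frac13$. It runs beside the seam at $s$, around the circle to which $s$ leads, and back along the other side of the seam.
\end{itemize}
The integers $s,t$ are the \emph{positions} of the arc, and $\hgt(e)$ denotes the height of an end $e$. We direct $T_i$ so that it adds $2$ to positions on $B_i$. On an unmarked circle positions are read modulo $2$, and $b_i(0)=b_i(1)$. The \emph{standard order} of ends on a marked circle is by height, a tie between two bridges being broken by their positions on the other circle.

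\begin{lem}\label{l:pants}
On a reduced pair of pants, two vertices of $\Delta$ can be drawn disjointly, with their ends in the standard order, unless they are
\begin{enumerate}
\item the loop $\lambda_i$ and an arc with an end on $B_i$;
\item a lasso on $B_i$ and an arc with no end on $B_i$;
\item two arcs whose positions on a marked circle differ by more than $2$, or by more than $1$ if either is a lasso;
\item two bridges $a_{ij}(s-1,t-1)$ and $a_{ij}(s+1,t+1)$ between marked circles.
\end{enumerate}
A pair of type \textup{(3)} is never compatible.
\end{lem}

\begin{proof}
Paths across a collar whose heights are distinct and differ by less than $2$ can be drawn disjointly, in the order of their heights. This covers every pair except two bridges on one seam. For these, push one bridge slightly off the seam. Its heights change by $(x,-x)$, and outside cases (3) and (4) one sign of $x$ makes both differences less than $2$. If the positions agree at one end, this sign gives the stated rule for ties.

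For the last claim, pass to the universal cover. An end of height $x$ gives a lift of its arc from $J$ to a boundary line $L(x)$. These lines are distinct and occur in the order of $x$, except that $L(s+\frac13)=L(s+\frac23)$ for integers $s$. Another lift runs from the segment after $J$ to $L(x+2)$. It crosses every path from $J$ to a later line, which gives (3).
\end{proof}

A puncture behaves as an unmarked circle on which no arc ends. Thus the complex of a punctured annulus or twice-punctured disk is the link of one or two $1$-loops in the complex of a pair of pants. On the reduced twice-punctured disk only the lassos $b_1(s)$ remain.

On the reduced annulus the arcs form one orbit $a(s)$, indexed by even integers so that $a(s+2)=T_1a(s)$, and only consecutive arcs are compatible. Two consecutive arcs cut the annulus into two disks with one marked point each, so they meet both circles in the same order. Direct $T_1$ so that $a(s)$ comes first, and call $s$ the position of $a(s)$ and the height of both its ends.

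\subsection{}

A general $S$ has a \emph{reduction} $S'$, obtained by keeping one marked point on each marked circle. The two surfaces have the same loops and the same group $\Mod$. Starting at the point kept, number the segments of $B_i$ from $1$ to $m_i$.

A \emph{peripheral} arc cuts off an unpunctured disk along some $B_i$. It is determined by the set $I$ of whole segments in that disk, which is a nonempty proper cyclic interval. Two such arcs on one circle fail to be compatible exactly when neither interval contains the other and their union is an interval or the whole cycle. A peripheral arc is also compatible with all loops, and with every nonperipheral arc having no end in $I$.

Every other arc is an arc of $S'$ with a \emph{label} $\nu(e)$ at each end $e$ on a marked circle, naming its segment. The only constraint is that the two labels of a lasso weakly increase. A labeled arc inherits the positions of the underlying arc.

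\begin{lem}\label{l:labels}
Two labeled arcs $(\gamma,\nu)$ and $(\gamma',\nu')$ are compatible if the following hold.
\begin{enumerate}
\item The arcs $\gamma,\gamma'$ are equal or compatible on $S'$.
\item If one end strictly precedes another in the standard order, its label is not larger.
\item If $\gamma=\gamma'$ has two labeled ends $e,e'$, then $(\nu(e)-\nu'(e))(\nu(e')-\nu'(e'))\le0$.
\end{enumerate}
\end{lem}

\begin{proof}
Draw $\gamma$ and $\gamma'$ disjointly on $S'$, as parallel copies if they are equal. Parallel copies meet the oriented boundary in opposite orders at their two ends. So by (2) and (3) we can arrange that labels weakly increase along each circle. Now slide the ends into their segments.
\end{proof}

For a simplex $\sigma$, let $A(\sigma)$ be the set of $i$ such that $c_i$ is compatible with $\sigma$.

\begin{lem}\label{l:quotient}
The stabilizer of $\sigma$ in $\Mod$ is generated by the $T_i$ with $i\in A(\sigma)$. If $\kk$ is admissible, then $\Delta_\kk=\Delta/\Gamma_\kk$ is a simplicial complex: the vertices of a simplex lie in distinct orbits, and these determine the orbit of the simplex.
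\end{lem}

\begin{proof}
The twist $T_i$ fixes the curves compatible with $c_i$. Every other arc has an $i$-th position, which $T_i$ raises by $2$ and the other twists preserve. This gives the first claim. Within a simplex, $i$-th positions differ by at most $2$, and by at most $1$ on a twice-punctured disk. Hence its vertices lie in distinct orbits. Suppose two simplices have the same vertex orbits. The difference between the $i$-th positions of corresponding vertices is a multiple of $2k_i$, and it varies with the vertex by at most $4$, respectively $2$. It is therefore constant, and a single element of $\Gamma_\kk$ carries one simplex to the other.
\end{proof}

\begin{exmp}
For the reduced annulus, $\Delta_{(k)}$ is a cycle of length $k$. For the reduced twice-punctured disk it is a cycle of length $2k$. The moduli spaces themselves are a monogon and a bigon, each with one interior branch point.
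\end{exmp}

\begin{exmp}
For the annulus with $\mathbf m=\la2,1\ra$, the $2k$ labeled arcs span the side of a $k$-gonal antiprism, and the two peripheral arcs cone off its ends. For $k=5$ this is the icosahedron. By Theorem~\ref{t:main}, the fivefold cover of $\M_{(0,2)(0,\la2,1\ra)}$ is the dodecahedron.
\end{exmp}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convex Polytopes}\label{s:convex}
\subsection{}

Now let $S$ be any stable surface and $\Gamma\le\Mod$ any subgroup of finite index. Our main result is the following.

\begin{thm}\label{t:main}
The space $\M(\Gamma)$ is polytopal if and only if $S$ is small and $\Gamma=\Gamma_\kk$ for an admissible $\kk$. The polytope is then simple.
\end{thm}

For $\Gamma=\Mod$ the condition says that $S$ is small with $r=0$, which is the list of \cite{dhv}. Most of the excluded spaces already fail for topological reasons.

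\begin{thm}\label{t:top}
If $S$ is not small, then $H^2(\M(\Gamma);\Q)\ne0$. If $S$ is small, then $\M(\Gamma)$ is homeomorphic to a closed ball if and only if $\Gamma=\Gamma_\kk$ for some $\kk$.
\end{thm}

\begin{cor}\label{c:equiv}
For $\M=\M_{(g,h)(n,\mathbf m)}$ the following are equivalent.
\begin{enumerate}
\item $g=0$ and $n+h\le3$.
\item $H^2(\M;\Q)=0$.
\item $\M$ is homeomorphic to a convex polytope.
\item Some cover $\M(\Gamma)$ is polytopal.
\end{enumerate}
\end{cor}

The corollary is immediate from the two theorems. We begin with a tool for recognizing cells, an equivariant form of an argument of Brown \cite{brown}.

\begin{lem}\label{l:cone}
Let a finite group act locally linearly on a compact manifold $F$ with boundary. If the interior of $F$ is equivariantly homeomorphic to an orthogonal representation, then $F$ is equivariantly homeomorphic, relative to $\partial F$, to the cone on $\partial F$.
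\end{lem}

\begin{proof}
Assume $\dim F>0$. A locally linear action has an equivariant collar $\partial F\times[0,1]$ of the boundary \cite[Section V.1]{bredon}. Let $K$ be the complement of $\partial F\times[0,1)$, so that $F/K$ is the cone. Enclose $K$ in the interior of a round ball of the representation. Pushing this ball inward along the collar gives invariant balls $K_1,K_2,\dots$, each equivariantly homeomorphic to a round one, with $K_{j+1}\subset\operatorname{int}K_j$ and $\bigcap K_j=K$.

Let $f_0$ be the identity. Obtain $f_j$ by precomposing $f_{j-1}$ with a radial homeomorphism of $K_j$, extended by the identity, so that $f_j(K_{j+1})$ has diameter less than $1/j$. The $f_j$ converge uniformly to an equivariant surjection $F\to F$ which fixes $\partial F$ and whose only nontrivial fiber is $K$.
\end{proof}

Suppose $S$ is small and $\kk$ is arbitrary. Given $\sigma$, extend $\sigma\cup\{c_i:i\in A(\sigma)\}$ to a maximal compatible collection. Modulo $T_i^{k_i}$, the length of $c_i$ and its angle divided by $k_i$ are polar coordinates on a copy of $\C$. By (F1), (F2) and Lemma~\ref{l:quotient}, in $\M_\kk$ we have
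\begin{equation}\label{e:chart}
F^\circ_\sigma\ \cong\ \C^{A(\sigma)}\times\R^{\,d-|\sigma|-2|A(\sigma)|},
\end{equation}
and near each point of this open face $\M_\kk$ is modeled on $[0,\infty)^\sigma\times F^\circ_\sigma$. For $i\in A(\sigma)$, the twist $T_i$ acts as a rotation of order $k_i$ in its copy of $\C$.

\begin{proof}[Proof of Theorem~\ref{t:top}]
Suppose $S$ is not small. Then the Deligne--Mumford space $\M_{g,n+h}$ exists and has positive dimension. Call a $2$-loop \emph{deep} if it is not parallel to a boundary circle. In each chart of (F3), multiply the smoothing parameters of the contracted deep loops. On overlaps these products agree up to nowhere vanishing factors. The factors define a complex orbifold line bundle $L$, with a class $c_1(L)\in H^2(\M;\Q)$.

Define $\iota:\M_{g,n+h}\to\M$ as follows. If $m_i>0$, attach a fixed disk with $m_i$ marked points, by its center, at the $(n+i)$-th point of the curve. If $m_i=0$, regard that point as the contracted loop $\lambda_i$. The deep nodes of the result are exactly the nodes of the original curve, with the same smoothing parameters. Thus $\iota^*L$ is the line bundle of the boundary divisor of $\M_{g,n+h}$. This is a nonzero effective divisor on a projective variety, so it has positive degree against an ample class. Hence $c_1(L)\ne0$.

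Choose $\Gamma'\le\Gamma$ normal and of finite index in $\Mod$. The composite $\M(\Gamma')\to\M(\Gamma)\to\M$ is a quotient by a finite group, and so is injective on rational cohomology. Therefore $c_1(L)$ remains nonzero on $\M(\Gamma)$.

Now let $S$ be small. By \eqref{e:chart}, $\M_\kk$ is a compact manifold with interior $\R^d$. Lemma~\ref{l:cone} makes it the cone on its boundary. That boundary is a closed manifold homotopy equivalent to $\R^d\setminus\{0\}$, hence a sphere by the topological Poincar\'e theorem. So $\M_\kk$ is a ball.

For general $\Gamma$, let $k_i$ be least with $T_i^{k_i}\in\Gamma$, and suppose $H=\Gamma/\Gamma_\kk$ is nontrivial. Then $\M(\Gamma)$ contains the open set $(\C^r/H)\times\R^{d-2r}$. Here $H$ acts diagonally, and no element moves just one coordinate. Among the sets of coordinates moved by nontrivial elements choose a minimal one, of size $j\ge2$. Take a point where exactly these coordinates vanish. Its stabilizer $H'\ne1$ acts freely on the unit sphere $S^{2j-1}$ in these coordinates. So one of the local homology groups at this point is $H_1(S^{2j-1}/H')\cong H'$. A ball has no torsion in its local homology.
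\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{t:main}]
By Theorem~\ref{t:top} we may assume that $S$ is small and $\Gamma=\Gamma_\kk$. A face of a polytope is determined by the facets containing it. So if $\kk$ is not admissible, it is enough to find two inequivalent simplices with the same vertex orbits. We use arcs with all labels $1$.

If $h\ge2$, let $a$ join $B_i$ to another circle; it is compatible with $T_ia$. For $k_i=1$ take $\{a\}$ and $\{a,T_ia\}$. For $k_i=2$ take $\{a,T_ia\}$ and $\{T_ia,T_i^2a\}$. If $h=1$ and $k_1=1$, take $\{b_1(0),b_1(1)\}$ and $\{b_1(1),b_1(2)\}$. In the last two cases the simplices are inequivalent because their least positions are not congruent modulo $2k_i$.
\end{proof}

\subsection{}

From now on $S$ is small and $\kk$ is admissible. We first show that the face poset determines the space.

\begin{prop}\label{p:cells}
There is a $G$-equivariant homeomorphism from $\M_\kk$ to the order complex of its face poset, taking each face to the order complex of the faces it contains. The vertices and edges of $\M_\kk$ form a connected graph.
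\end{prop}

\begin{proof}
By Lemma~\ref{l:quotient}, a simplex has at most one subset in the orbit of $\sigma$. The local models therefore show that $F_\sigma$ is a compact manifold with interior $F_\sigma^\circ$, bounded by its proper faces. Its stabilizer in $G$ acts locally linearly on it, and orthogonally on \eqref{e:chart}. Apply Lemma~\ref{l:cone} to one face in each $G$-orbit, in increasing order of dimension, and extend by equivariance.

Each face of positive dimension has nonempty boundary, and each face of dimension at least two has connected boundary, since its interior has one end. By induction the graph of every face is connected.
\end{proof}

It thus suffices to find a polytope with the face poset of $\M_\kk$. For $r=0$ this is done in \cite{dhv}, so we assume $r\ge1$.

\begin{defn}
Let $\ell_\gamma$ be affine functions on $\R^d$, indexed by the vertices of $\Delta_\kk$, and let $P$ be the set where all are nonnegative. We call $\gamma$ \emph{tight} at $z\in P$ if $\ell_\gamma(z)=0$. The functions form a \emph{realization} if $P$ is nonempty and bounded, and the curves tight at any point of $P$ form a simplex of $\Delta_\kk$.
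\end{defn}

\begin{lem}\label{l:crit}
The set $P$ of a realization is a simple $d$-polytope with the face poset of $\M_\kk$.
\end{lem}

\begin{proof}
At a vertex of $P$, some $d$ functions with independent linear parts vanish. No others do, since a simplex has at most $d$ elements. So $P$ is simple of dimension $d$, and its tight sets form a subcomplex of $\Delta_\kk$. Suppose a $d$-element simplex is in this subcomplex. Deleting one element gives an edge of $P$ and an edge of $\M_\kk$, each with exactly two endpoints. Hence the neighboring $d$-element simplex is in the subcomplex too. By Proposition~\ref{p:cells} the subcomplex is all of $\Delta_\kk$.
\end{proof}

To pass from a reduced surface to a general one, we will need affine functions which detect the order of ends. By Lemma~\ref{l:quotient}, the standard order is well defined on the ends of a simplex of $\Delta_\kk$.

\begin{defn}
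A realization for a reduced surface is \emph{ordered} if there are affine functions $\theta_e$, one for each end $e$ on a marked circle of each arc in $\Delta_\kk$, with the following property. At every $z\in P$ and on every marked circle, $\theta_e(z)$ strictly increases as $e$ runs through the ends of the tight arcs in the standard order.
\end{defn}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Deformations of Products of Polygons}\label{s:pants}
\subsection{}

This section proves the following.

\begin{thm}\label{t:reduced}
The reduced annulus, twice-punctured disk and pairs of pants have ordered realizations for every admissible $\kk$.
\end{thm}

Write $\ii=\sqrt{-1}$ and give $\C$ the inner product $\la z,w\ra=\operatorname{Re}z\bar w$. For the first two surfaces put $p(s)=\exp(\pi\ii s/k_1)$. The arc of position $s$ gets the function $1-\la z,p(s)\ra$, which gives a regular $k_1$-gon or $2k_1$-gon. Put $\theta_e=\la z,-\ii p(\hgt(e))\ra$. At $z=|z|\,p(\phi)$ this equals $|z|\sin(\pi(\hgt(e)-\phi)/k_1)$. The tight ends have heights within $1$ of $\phi$, so the realization is ordered.

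Now let $S$ be a reduced pair of pants. If $B_i$ is marked, read its positions modulo $2k_i$ and put
\[
V_i=\C,\qquad p_i(s)=\exp(\pi\ii s/k_i),\qquad \kappa_i=\cos(\pi/k_i)\ge\tfrac12 .
\]
If $B_i$ is unmarked, put $V_i=\R$ and $p_i(s)=\kappa_i=1$. We work in the orthogonal sum $V_1\oplus V_2\oplus V_3$, of dimension $d=3+r$, with points $z=(z_1,z_2,z_3)$.

The first approximation to the normal vector of $a_{ij}(s,t)$ is $p_i(s)+p_j(t)$. For a seam between marked circles these are the vertices of a product of two polygons. By Lemma~\ref{l:pants}(4), we must break all the squares of this product along parallel diagonals. Call the seam \emph{critical} if both circles are marked and $k_i=k_j=3$. Critical seams are treated first, by a rotation, and the others at the end, by a shear.

Let $\ep>0$ be small. For a bridge $a=a_{i,i+1}(s,t)$ define
\[
v(a)=e^{\ii\alpha}p_i(s)+e^{-\ii\alpha}p_{i+1}(t).
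\]
The \emph{angle} $\alpha$ is zero unless the seam is critical. In that case $\alpha=\ep^3+\rho\,\ep^5$, where $\rho\in\{1,3,5\}$ is the residue of $s+t$ modulo $6$. The \emph{row} $R_i(s)$ is the set of bridges with position $s$ on $B_i$. For the lasso $b=b_i(s)$, let $v(b)$ be the mean of $v$ over $R_i(s)$ if this row lies on a critical seam, and $v(b)=p_i(s)$ otherwise. For bridges, lassos and $1$-loops respectively, put
\[
\ell_a=1-\la z,v(a)\ra,\qquad \ell_b=1-\ep^7-\la z,v(b)\ra,\qquad \ell_{\lambda_i}=z_i .
\]
Let $Q_\ep$ be the set where all these are nonnegative. If $s$ leads to $B_j$, then
\begin{equation}\label{e:lasso}
\ell_{b_i(s)}+\ep^7=
\begin{cases}
\text{the mean of $\ell_a$ over $R_i(s)$}, & B_j\text{ marked},\\
\ell_a+\ell_{\lambda_j},\ \text{ where }R_i(s)=\{a\}, & B_j\text{ unmarked}.
\end{cases}
\end{equation}
Also, for $z\in Q_\ep$ and $s$ ranging over either parity class,
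\begin{equation}\label{e:kappa}
\max_s\ \la z_i,p_i(s)\ra\ \ge\ \kappa_i|z_i| .
\end{equation}
Thus the $Q_\ep$ are uniformly bounded, and all the inequalities hold strictly at suitable points near the origin. Another consequence of \eqref{e:kappa} concerns the limit $Q_0$:
\begin{equation}\label{e:limit}
\text{if $z\in Q_0$, $\la z_i,p_i(s)\ra=1$ and $s$ leads to $B_j$, then $z_j=0$.}
\end{equation}

\subsection{}

All estimates below are as $\ep\to0$, with constants depending only on $\kk$. In the next lemma and proposition, the indices $1,2,3$ may name the circles in any order.

\begin{lem}\label{l:key}
Let $s$ and $t$ be positions on $B_1$ and $B_2$ which both lead to $B_3$, and let $z\in Q_\ep$.
\begin{enumerate}
\item[(a)] If the seam from $B_1$ to $B_2$ is critical, then $a_{12}(s-1,t-1)$ and $a_{12}(s+1,t+1)$ are not both tight.
\item[(b)] Suppose each of $R_1(s)$ and $R_2(t)$ contains a bridge with $\ell_a(z)\le\ep^7$. Then
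\[
\ep^6=O(|z_3|),\qquad \la z_1,\ii p_1(s)\ra=O(|z_3|+\ep^3),
\]
and for any two bridges $a=a_{13}(s,u)$ and $a'=a_{13}(s,u')$,
\begin{equation}\label{e:row}
\la z,v(a)-v(a')\ra=\la z_3,p_3(u)-p_3(u')\ra+o(|z_3|).
\end{equation}
The same holds with the roles of $B_1$ and $B_2$ exchanged.
\end{enumerate}
\end{lem}

\begin{proof}
The statement is symmetric in $B_1$ and $B_2$, so assume that $1,2,3$ is the cyclic order.

Suppose first that the seam is critical. The two bridges $a_{12}(s\pm1,t\mp1)$ have a common angle $\alpha_0$. The bridges $a_\pm=a_{12}(s\pm1,t\pm1)$ have angles $\alpha_0+\beta_\pm$, where $2\ep^5\le|\beta_\pm|\le4\ep^5$. Write
\[
z_1=(x_1+\ii y_1)\,e^{\ii\alpha_0}p_1(s),\qquad z_2=(x_2+\ii y_2)\,e^{-\ii\alpha_0}p_2(t),\qquad f=2-x_1-x_2 .
\]
The inequalities of the first two bridges say that $\sqrt3\,|y_1-y_2|\le f$. For the other two, the addition formulas give
\begin{equation}\label{e:diag}
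\frac{2\,\ell_{a_\pm}}{\cos\beta_\pm}=f+2(\sec\beta_\pm-1)\mp\sqrt3\,(y_1+y_2)
+\tan\beta_\pm\,\bigl(\pm\sqrt3\,(x_1-x_2)-(y_1-y_2)\bigr).
\end{equation}
Hence $f\ge0$ and $|y_1|+|y_2|=O(f+\ep^5)$.

Let $a$ belong to $R_1(s)$ or $R_2(t)$, and put $i=1$ or $i=2$ accordingly. The two seams at $B_i$ are rotated in opposite senses, so
\[
\ell_a=1-x_i\cos\omega\pm y_i\sin\omega-\la z_3,v_3\ra ,\qquad \ep^3\le\omega\le3\ep^3 .
\]
Here $\omega$ is the sum of $\alpha_0$ and the angle of $a$, and $v_3$ is the $V_3$-component of $v(a)$, a unit vector. It follows that
\begin{equation}\label{e:x}
x_i=\bigl(1-\ell_a-\la z_3,v_3\ra\bigr)\sec\omega+O(\ep^3f+\ep^8).
\end{equation}

Each row has a bridge with $\la z_3,v_3\ra\ge0$. So $x_i\le1+O(\ep^3f+\ep^6)$ for both $i$, and therefore $|x_1-x_2|=O(f+\ep^6)$. If both $a_\pm$ were tight, adding the two cases of \eqref{e:diag} would give $f+\ep^{10}=O(\ep^5f+\ep^{11})$. This is impossible for small $\ep$, which proves (a).

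Under the hypothesis of (b), equation \eqref{e:x} gives $x_i\ge1+\frac12\ep^6-O(|z_3|+\ep^7+\ep^3f)$ for both $i$. Adding, we find $f+\ep^6=O(|z_3|)$. Then $y_1$ and $y_2$ are $O(|z_3|+\ep^5)$, and the first two estimates follow.

If the seam is not critical, then $\kappa_1+\kappa_2>1$, and $\kappa_1|z_1|+\kappa_2|z_2|\le1$ by \eqref{e:kappa}. The hypothesis of (b) gives $|z_1|,|z_2|\ge1-|z_3|-\ep^7$. So $|z_3|$ is bounded away from zero, and the same two estimates are trivial.

Finally, the angles of the bridges in $R_1(s)$ are $O(\ep^3)$ and differ by $O(\ep^5)$. The contribution of $z_1$ to the left side of \eqref{e:row} is thus $O(\ep^5(|z_3|+\ep^3))=o(|z_3|)$. That of $z_3$ differs from the stated term by $O(\ep^3|z_3|)$.
\end{proof}

We next define the functions $\theta_e$. If $s$ leads to a marked circle $B_j$, then the vectors $v(a)$ with $a\in R_i(s)$ are the vertices of a plane convex polygon, which is either regular or a nearly regular triangle. Let $D_i(s)$ be the plane spanned by their differences. It equals $V_j$ on a noncritical seam. On a critical seam it is the graph of a linear map $V_j\to V_i$ of norm $O(\ep^5)$.

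For $a=a_{ij}(s,t)$, put $w_i(a)=0$ if $B_i$ is unmarked, and $w_i(a)=-\ii p_i(s)$ if $B_i$ is marked and the seam is not critical. On a critical seam $D_i(s)\oplus D_j(t)=V_i\oplus V_j$, and we define $w_i(a)$ by
\[
w_i(a)\in D_j(t),\qquad w_i(a)+\ii p_i(s)\in D_i(s).
\]
Then $w_i(a)=-\ii p_i(s)+O(\ep^5)$. For an end $e$ on a marked circle $B_i$, set
\[
\theta_e=
\begin{cases}
\la z,\ w_i(a)+\ep^4w_j(a)\ra, & e\text{ an end of }a=a_{ij}(s,t),\\
\la z_i,\ -\ii p_i(\hgt(e))\ra, & e\text{ an end of a lasso}.
\end{cases}
\]

\begin{prop}\label{p:tight}
For small $\ep$ and every $z\in Q_\ep$, the positions of the tight arcs can be lifted to integers so that no two tight curves are of type \textup{(1)}, \textup{(2)} or \textup{(3)} in Lemma~\ref{l:pants}, and $\theta_e(z)$ strictly increases in the standard order on each marked circle.
\end{prop}

\begin{proof}
Take a sequence $\ep\to0$ and points $z\in Q_\ep$. It suffices to prove the claim along a subsequence. So we assume that the tight set is constant and that $z\to z^0\in Q_0$.

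\smallskip
\emph{Step 1: rows.} Suppose $t$ is a position on $B_2$ leading to a marked circle $B_1$. By \eqref{e:lasso}, not all of $R_2(t)$ is tight. Hence at most two of its bridges are, and if there are two, they span an edge of the polygon. Say these are $a=a_{12}(s,t)$ and $a'=a_{12}(s+2,t)$. The orthogonal projection $\zeta$ of $z$ to $D_2(t)$ is a nonzero outer normal of this edge, so $\zeta/|\zeta|\to p_1(s+1)$. By construction both of the differences
\[
w_1(a')-w_1(a)=2\sin(\pi/k_1)\,p_1(s+1)+O(\ep^5),\qquad w_2(a')-w_2(a)=O(\ep^5)
\]
lie in $D_2(t)$. So from $a$ to $a'$, the value of $\theta$ on $B_1$ rises by $|\zeta|\,(2\sin(\pi/k_1)+o(1))$. If $B_2$ is marked, its value there rises by $\ep^4|\zeta|\,(2\sin(\pi/k_1)+o(1))$. Thus two tight bridges in one row are correctly ordered at both ends. This accounts for all ties in height.

\smallskip
\emph{Step 2: lassos.} Let $b_1(s)$ be tight, with $s$ leading to $B_3$. Then $z_1^0\ne0$, and $z_3^0=0$ by \eqref{e:limit}. So no lasso on $B_3$ is tight, and by \eqref{e:limit} neither is any $b_2(t)$ with $t$ leading to $B_1$. A tight arc with no end on $B_1$ must then be $b_2(t)$ or a bridge of $R_2(t)$, with $t$ leading to $B_3$. In either case \eqref{e:lasso} shows that Lemma~\ref{l:key}(b) applies.

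If $B_3$ is unmarked, \eqref{e:lasso} gives $|z_3|\le\ep^7$. If it is marked, the mean of $\ell_a$ over $R_1(s)$ is $\ep^7$, and by \eqref{e:row} and \eqref{e:kappa} this mean exceeds the minimum by at least $(\kappa_3-o(1))|z_3|$. Both cases contradict $\ep^6=O(|z_3|)$. So there is no pair of type (2).

\smallskip
\emph{Step 3: the ends on one circle.} Let $E$ be the set of tight arcs with an end on $B_3$, assumed nonempty. Suppose first that $E$ lies in one row $R_1(s)$ or $R_2(t)$. If $B_3$ is marked, Step 1 gives all we need on $B_3$. If it is unmarked, \eqref{e:lasso} shows that $\lambda_3$ is not tight.

Otherwise we claim that $z_3\ne0$, which excludes type (1). When $B_3$ is marked, we may then assume $z_3/|z_3|\to p_3(\phi)$ for some real $\phi$. We claim further that the bridges of $E$ have positions within $1$ of $\phi$, that its lassos have positions within $\frac12$ of $\phi$, and that their ends on $B_3$ satisfy
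\begin{equation}\label{e:sine}
\theta_e(z)/|z_3|\ \longrightarrow\ \sin\bigl(\pi(\hgt(e)-\phi)/k_3\bigr).
\end{equation}
These claims exclude type (3) and order the ends of distinct heights, so they finish the proof.

If $z_3^0\ne0$, they follow by passing to the limit. Indeed, the position $u$ of a tight bridge maximizes $\la z_3^0,p_3(u)\ra$ within its parity class, and that of a tight lasso maximizes it over all positions.

If $z_3^0=0$, then $E$ has no lasso, and each $a_{13}(s,u)\in E$ has $\la z_1^0,p_1(s)\ra=1$. The lasso inequalities make this the maximum over all positions on $B_1$. It cannot be attained at two positions of equal parity, so only one $s$ occurs. The same is true on $B_2$. Hence $E\subset R_1(s)\cup R_2(t)$, and $E$ meets both rows. Lemma~\ref{l:key}(b) now gives $z_3\ne0$, and \eqref{e:row} places the positions within $1$ of $\phi$.

To obtain \eqref{e:sine}, take $a=a_{13}(s,u)$; the other row is alike. The vector $w_3(a)$ lies in $D_1(s)$, so it is a combination of differences as in \eqref{e:row}, with bounded coefficients. It tends to $-\ii p_3(u)$, and therefore
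\[
\la z,w_3(a)\ra=\la z_3,-\ii p_3(u)\ra+o(|z_3|).
\]
The remaining term is $\ep^4\la z,w_1(a)\ra=O(\ep^4|z_3|+\ep^7)=o(|z_3|)$, again by Lemma~\ref{l:key}(b).
\end{proof}

\subsection{}

Fix $\ep$ small enough for Lemma~\ref{l:key} and Proposition~\ref{p:tight}. The only unwanted tight pairs left are those of type (4) on noncritical seams. We remove them by moving the edges of one polygon parallel to themselves, in the spirit of the deformed products of Amenta and Ziegler \cite{az}.

\begin{proof}[Proof of Theorem~\ref{t:reduced}]
Consider a noncritical seam between marked circles $B_i$ and $B_j$, where $k_i\ge4$. Let $s,t$ range over the positions on $B_i,B_j$ leading to the third circle. Each of the $k_i$ points $p_i(s)$ lies in the affine hull of the others. So there are real numbers $\mu(s)$, \emph{all nonzero}, with $\sum\mu(s)=0$ and $\sum\mu(s)p_i(s)=0$. Choose $y\in V_j$ orthogonal to no $p_j(t)$. Define functions $q$, $\xi$, $\eta$ on the positions of the seam by
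\begin{align*}
q(s+1)-q(s-1)&=\mu(s)\,\bigl(p_i(s+1)-p_i(s-1)\bigr),\\
\xi(s+1)-\xi(s-1)&=\mu(s),\\
\eta(t+1)-\eta(t-1)&=\la y,p_j(t)\ra .
\end{align*}
This is possible because each right side sums to zero. For small $\tau>0$, replace the vector of each bridge $a_{ij}(s',t')$ by
\[
p_i(s')+\tau\,\eta(t')\,q(s')\ +\ p_j(t')+\tau\,\xi(s')\,y .
\]
Do this on all such seams, leaving the other inequalities and all $\theta_e$ unchanged. The new polytope is nonempty and bounded. By compactness, for small $\tau$ each of its tight sets lies in a tight set of $Q_\ep$, and the strict inequalities between the $\theta_e$ persist.

Suppose $a_{ij}(s-1,t-1)$ and $a_{ij}(s+1,t+1)$ are both tight at $z$. Put
\[
X=\la z_i,p_i(s+1)-p_i(s-1)\ra,\qquad Y=\la z_j,y\ra,\qquad N_\pm=1+\tau\mu(s)\eta(t\pm1)>0 .
\]
Comparing the two bridges with $a_{ij}(s+1,t-1)$ and $a_{ij}(s-1,t+1)$ respectively gives
\[
N_-X+\tau\mu(s)Y\ \le\ 0\ \le\ N_+X+\tau\mu(s)Y .
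\]
Eliminating $X$, we get $\tau\mu(s)Y(N_+-N_-)\le0$, that is, $\la z_j,y\ra\la y,p_j(t)\ra\le0$.

If this happened for arbitrarily small $\tau$, it would also hold at a point of $Q_\ep$ where the two original bridges are tight. There the four vectors form a parallelogram, so all four bridges are tight, and $z_j$ is a nonnegative multiple of $p_j(t)$. It is nonzero because no whole row of this seam is tight. Hence $\la z_j,y\ra\la y,p_j(t)\ra>0$, a contradiction.

So no tight pair is of any of the four types. By Lemma~\ref{l:pants}, we have an ordered realization.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Marked Points and Symmetries}\label{s:sym}
\subsection{}

The general polytope is a deformation of the product of the reduced one with a cyclohedron for each marked circle. For the cyclohedra we use inequalities with exponential right sides, as Devadoss does in \cite{dev}.

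\begin{prop}\label{p:split}
If the reduction $S'$ has an ordered realization for $\kk$, then $S$ has a realization for $\kk$.
\end{prop}

\begin{proof}
Let $P'$, $\ell_\gamma$ and $\theta_e$ be the data for $S'$, and let $N$ be large. For each marked circle introduce a variable $x^i\in\R^{m_i}$, subject to $\sum_\nu x^i_\nu=N^{m_i}$. The pairs $(z,x)$ form an affine space of dimension $d$. A peripheral arc $I$ on $B_i$ gets the inequality
\[
\sum_{\nu\in I}x^i_\nu\ \ge\ N^{|I|},
\]
and each $1$-loop keeps its old function. An arc $\gamma$ with labels $\nu$ gets the function
\[
\ell_{\gamma,\nu}=\ell_\gamma(z)-\tau\sum_e\bigl(x_{\nu(e)}+\nu(e)\,\theta_e(z)\bigr)+\tau^2\,\nu(e)\,\nu(e').
\]
The sum is over the labeled ends, with $x$ the variable of the circle containing the end. The last term is present only when there are two labeled ends $e,e'$. For the moment we impose $\ell_{\gamma,\nu}\ge0$ for all labelings, including decreasing labelings of lassos. For small $\tau>0$ the resulting set is bounded. It is nonempty, as one sees by taking $z$ interior to $P'$ and all coordinates of each $x^i$ equal.

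Consider a collection which is tight for arbitrarily small $\tau$, at points converging to $(z,x)$. We show that it is a simplex. The underlying curves of $S'$ are tight at $z\in P'$, so they form a simplex, which we lift to a compatible collection on $S'$.

Changing one label of a tight arc cannot make its function negative. In the limit this says that
\begin{equation}\label{e:max}
\nu(e)\ \text{ maximizes }\ \nu\mapsto x_\nu+\nu\,\theta_e(z).
\end{equation}
If $e$ precedes $e'$, then $\theta_e(z)<\theta_{e'}(z)$, so each maximizer for $e$ is at most each maximizer for $e'$. This is condition (2) of Lemma~\ref{l:labels}. In particular, decreasing labelings of lassos are never tight, and their inequalities can be discarded.

Next suppose one arc is tight with two label pairs $(\nu_1,\nu_2)$ and $(\nu_1',\nu_2')$. The functions of the mixed pairs $(\nu_1,\nu_2')$ and $(\nu_1',\nu_2)$ then have sum $-\tau^2(\nu_1-\nu_1')(\nu_2-\nu_2')$. This sum is nonnegative, which is condition (3).

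It remains to treat the peripheral arcs. If tight intervals $I,I'$ on $B_i$ were incompatible, then since all coordinates of $x^i$ are positive,
\[
N^{|I\cup I'|}\le\sum_{\nu\in I\cup I'}x^i_\nu\le N^{|I|}+N^{|I'|},
\]
which fails for $N\ge3$. Finally, if $I$ is tight, then $x^i_\nu\le N^{m_i-1}$ for $\nu\in I$, while some coordinate of $x^i$ is at least $N^{m_i}/m_i$. The $\theta_e$ are bounded on $P'$, so for large $N$ no $\nu\in I$ is a maximizer in \eqref{e:max}. Hence no tight labeled arc ends in $I$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{t:main}]
Theorem~\ref{t:reduced}, Proposition~\ref{p:split} and Lemma~\ref{l:crit} give a simple polytope with the face poset of $\M_\kk$ for annuli, twice-punctured disks and pairs of pants. The only other surfaces with $r\ge1$ are once-punctured annuli. For these, open the puncture into an unmarked circle and take the facet of its $1$-loop. In every case Proposition~\ref{p:cells} identifies $\M_\kk$, face by face, with the barycentric subdivision of the polytope.
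\end{proof}

\subsection{}

Under this identification the deck group $G$ acts on the polytope $P$ by piecewise linear maps, and $\M\cong P/G$. By \eqref{e:chart}, the locus where $c_i$ is contracted is the fixed set of $T_i$. So the polytope with its group action recovers the entire stratification of $\M$. We close by deciding when the action can be made affine.

\begin{thm}\label{t:sym}
Let $S$ be small and $\kk$ admissible. There is a polytope with the face poset of $\M_\kk$, on which the action of $G$ on faces is induced by affine maps, if and only if $r\le1$. For $r=1$, the moduli space is the quotient of a convex polytope by a rotation of order $k_1$ about a subspace of codimension two.
\end{thm}

\begin{proof}
For $r=0$ the group is trivial. For $r=1$ no seam of a pair of pants joins two marked circles, so neither deformation of Section~\ref{s:pants} is used. In each construction, rotating the one copy of $\C$ through $2\pi/k_1$ permutes the functions $\ell_\gamma$ and $\theta_e$ as $T_1$ does. This persists in Proposition~\ref{p:split}, with trivial action on $x$, and on the facet of a $1$-loop. Proposition~\ref{p:cells} then identifies the quotient with $\M$.

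Suppose $r\ge2$ and $G$ acts affinely on such a polytope. Place the origin at its barycenter and choose an invariant inner product. Write the facet inequalities as $\la z,v_\gamma\ra\le1$, so that $G$ permutes the vectors $v_\gamma$. By Proposition~\ref{p:cells} and \eqref{e:chart}, the fixed spaces of $T_1$ and $T_2$ have codimension two, and their intersection has codimension four. So the images of $T_1-1$ and $T_2^{-1}-1$ meet only in zero. Since these operators commute, their product vanishes. For an arc $a$ from $B_1$ to $B_2$ this gives
\[
v_a+v_{T_1T_2^{-1}a}=v_{T_1a}+v_{T_2^{-1}a}.
\]
The two arcs on the left are compatible by Lemmas~\ref{l:pants} and~\ref{l:labels}, so their facets meet in a face of codimension two. The equation forces the two facets on the right to contain this face as well. The four facets are distinct, whereas a face of codimension two lies in only two.
\end{proof}

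\begin{exmp}
The smallest case with $r=2$ is the once-punctured annulus with $\mathbf m=\la1,1\ra$ and $\kk=(3,3)$. Its nine bridges and twelve lassos give a simple four-dimensional polytope with $21$ facets. The group $\Z/3\times\Z/3$ acts on its faces, but acts affinely on none of its realizations.
\end{exmp}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
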